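\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ee}{\varepsilon}
\newcommand{\pat}{\mathrm{pat}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\typ}{\mathrm{Typ}}
\newcommand{\alt}{\mathrm{ALT}}
\newcommand{\ip}{\mathrm{IP}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\rk}{\mathcal{R}}
\newcommand{\pl}{\mathord{+}}
\newcommand{\mi}{\mathord{-}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Balanced patterns in dense families of sets}
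\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pattern of two subsets $A,B$ of $\{1,\dots,n\}$ is obtained by reading their symmetric
difference from left to right, writing $+$ for an element of $A$ and $-$ for an element of $B$.
It is balanced of order $d$ if each sign occurs $d$ times. We prove the following.
\medskip

\noindent\textit{Let $d\geq 1$ be an integer, let $0<\ee\leq 1$ and let
$n\geq (8d/\ee)^{3+\log_2 d}$. Then every family of more than $\ee 2^n$ subsets of
$\{1,\dots,n\}$ contains a pair with any prescribed balanced pattern of order $d$.}
\medskip

The earlier bound, due to Karpas and Long, is doubly exponential in $d$. We also answer two
questions of these authors. There are fixed patterns whose absence forces density $O(n^{-\ell})$
with $\ell$ arbitrarily large, and the largest density of a family avoiding the alternating
pattern of order $d$ lies between $d/n$ and $4d/n$. The treatment of
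exceptional sets resembles that in the work of Dodos, Kanellopoulos and Tyros on products of trees.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Statement of the problem and the main results}

Sperner's Theorem implies that a family containing a fixed proportion of the subsets of
$[n]=\{1,\dots,n\}$ has two members one of which contains the other, once $n$ is large. This
is the two-letter case of the density Hales--Jewett Theorem. The present paper concerns a
version of this statement in which one prescribes the order in which the two sets differ.

We identify subsets of $[n]$ with elements of $\{0,1\}^n$. A \textit{pattern} is a finite
sequence of the signs $+$ and $-$. It is \textit{balanced of order $d$} if it has $d$ signs of
each kind. For $x,y\in\{0,1\}^n$ let $\pat(x,y)$ be the sequence of signs of the nonzero entries
of $x-y$, read from left to right. A family $\ca\subseteq\{0,1\}^n$ is \textit{$P$-free} if
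$\pat(x,y)\neq P$ for all $x,y\in\ca$. We set
\[ \delta(n,P)=\max\big\{ |\ca|/2^n : \ca\subseteq\{0,1\}^n \text{ is $P$-free}\big\}. \]
If $P$ is not balanced, then a congruence condition on $|x|$ gives a $P$-free family whose
density does not tend to zero. So only balanced patterns will be considered. Two basic examples
are the \textit{interval pattern} $\ip(d)$, which consists of $d$ plus signs followed by $d$
minus signs, and the \textit{alternating pattern} $\alt(d)=(\pl\mi)^d$.

These quantities were studied by I. Karpas and E. Long \cite{KL}. They showed that
$\delta(n,P)\leq a_d n^{-c_d}$ for every balanced pattern $P$ of order $d$, with an exponent
$c_d$ that is exponentially small in $d$. This gives $\delta(n,P)=o(1)$ for
$d\leq c\log\log n$. For $\ip(d)$ and $\alt(d)$ they reached the range $d=o(\sqrt{n})$, and
they showed that this range is optimal for $\ip(d)$. They raised the following problems, which
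we paraphrase.
\begin{enumerate}
\item[(Q1)] Improve the general bound, and extend the range of $d$ in which $\delta(n,P)=o(1)$
for all balanced patterns of order $d$.
\item[(Q2)] Can a single forbidden pattern force a superpolynomially small density? That is,
are there $n_k\to\infty$ and balanced patterns $P_k$ with $\delta(n_k,P_k)=n_k^{-\omega(1)}$?
\item[(Q3)] How fast can $d$ grow with $n$ if $\delta\big(n,\alt(d)\big)$ is to tend to zero?
\end{enumerate}

Our first result addresses (Q1). All logarithms are to the base $2$.

\begin{thm}\label{t1}
For all integers $n,d\geq 1$ and every balanced pattern $P$ of order $d$ we have
\begin{equation}\label{e1}
\delta(n,P)\ \leq\ 8d\, n^{-1/(3+\log d)}\ \leq\ 64\, d^2\, 4^{-\sqrt{\log n}}.
\end{equation}
In particular, $\delta(n,P)=o(1)$ whenever $d=o\big(2^{\sqrt{\log n}}\big)$.
\end{thm}

Thus the number of coordinates needed to force every pattern of order $d$ drops from doubly
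exponential to quasipolynomial in $d$. Theorem \ref{t1} does not determine the optimal range in
(Q1). By the example of $\ip(d)$ this range cannot go beyond $o(\sqrt n)$, and we do not know
whether it includes a fixed power of $n$.

The other two problems are answered completely. Call $\pl\mi$ and $\mi\pl$ the two
\textit{dipoles}.

\begin{thm}\label{t2}
Let $\ell\geq 1$ and let $P=P_1\cdots P_\ell$, where each $P_b$ is a concatenation of dipoles
in which both dipoles are used. Then there is a constant $C_P$ such that
$\delta(n,P)\leq C_P\, n^{-\ell}$ for every $n\geq 1$. Moreover, for every $d\geq 2$ there is a
constant $C_d$ such that for every $n\geq 1$ we have
\begin{equation}\label{e2}
(2n)^{-d}\ \leq\ \min_{P}\,\delta(n,P)\ \leq\ C_d\, n^{-\lfloor d/2\rfloor},
\end{equation}
the minimum being taken over the balanced patterns of order $d$.
\end{thm}

Taking $P_k=(\pl\mi\mi\pl)^k$ and $n_k$ large gives $\delta(n_k,P_k)\leq n_k^{-k/2}$, so the
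answer to (Q2) is positive. Some oscillation is necessary here. If the partial sums of $P$ change
sign a bounded number of times, then $\delta(n,P)$ is at least a fixed power of $1/n$, whatever
the order of $P$; see Proposition \ref{pa}.

\begin{thm}\label{t3}
For all integers $n,d$ with $1\leq d\leq n/2$ we have
\begin{equation}\label{e3}
\frac{d}{n}\ \leq\ \delta\big(n,\alt(d)\big)\ \leq\ \frac{4d}{n}.
\end{equation}
In particular, $\delta\big(n,\alt(d)\big)\to 0$ if and only if $d=o(n)$.
\end{thm}

\subsection{Related work}

The closest earlier work is \cite{KL}. Arguing by induction on subpatterns, and treating
$\ip(d)$ by an averaging argument of Sperner type, both go back to that paper. Other ordered
versions of Sperner's Theorem were considered by I. Leader and E. Long \cite{LL}. When one
forbids the size of a difference rather than its pattern, strong bounds are given by the
theorems of P. Frankl and Z. F\"{u}redi \cite{FF} and of P. Frankl and V. R\"{o}dl \cite{FR}.
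A single pattern is a much weaker constraint, since it is only one of the $\binom{2d}{d}$ ways in
which two sets of equal size can differ in $2d$ places.

Our method has features in common with the proof of the uniform density Halpern--L\"{a}uchli Theorem by P. Dodos,
V. Kanellopoulos and K. Tyros \cite{DKT}; we explain the resemblance in \S 4. Several known
ideas are used. Lemma \ref{l-rank} is the heavy path decomposition of a tree \cite{ST}.
Lemma \ref{l-alg} is an ordered relative of Z. F\"{u}redi's theorem on homogeneous subfamilies
\cite{Fu}. The count in \S 8 is a finite form of M. Kac's lemma on return times \cite{Ka}. The
lower bounds use power sums in the manner of R. L. Graham and N. J. A. Sloane \cite{GS}.

\subsection{Organization of the paper}

Notation and standard tools are collected in \S 2. In \S 3 we attach a rank to every balanced
pattern and state a refinement of Theorem \ref{t1} in terms of it. The arguments are outlined in
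\S 4. The two steps of the induction on the rank are carried out in \S 5 and \S 6. Sections 7
and 8, which can be read independently, contain the main parts of the proofs of Theorems
\ref{t2} and \ref{t3}. The proofs are completed in \S 9, and the constructions behind the lower
bounds are given in an appendix.


\section{Background material}

For $\ca\subseteq\{0,1\}^n$ we write $\dens(\ca)=|\ca|/2^n$. The restriction of $x\in\{0,1\}^n$
to a set $W\subseteq[n]$ is denoted by $x|_W$, and $|x|$ is the number of ones in $x$. The $t$-th
unit vector is denoted by $e_t$.

\subsection{Patterns}

The order of a balanced pattern $P$ is denoted by $\ord(P)$, and $\overline{P}$ is the pattern
obtained by changing every sign of $P$. Since $\pat(y,x)=\overline{\pat(x,y)}$, we have
$\delta(n,\overline{P})=\delta(n,P)$. The empty pattern is balanced of order $0$. It is the
pattern of every pair $(x,x)$, and so $\delta(n,\varnothing)=0$ for all $n\geq 0$. When we speak
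of the partial sums of a pattern, the signs are read as $1$ and $-1$.

\subsection{Sections}

Let $W\subseteq[n]$. We call $(x,y)$ a \textit{$P$-pair in $W$} if $x$ and $y$ agree outside $W$
and $\pat(x,y)=P$.

\begin{fact}\label{f-sec}
If $\ca\subseteq\{0,1\}^n$ contains no $P$-pair in $W$, then $\dens(\ca)\leq\delta(|W|,P)$. In
particular, $\delta(n,P)$ is a nonincreasing function of $n$.
\end{fact}

\begin{proof}
Fixing the coordinates outside $W$ gives a $P$-free subfamily of $\{0,1\}^W$. Average over the
fixed values.
\end{proof}

The bound in Fact \ref{f-sec} depends on the size of $W$ and not on its position. This will be
used repeatedly.

\subsection{Lowering maps}

By a theorem of N. G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk \cite{BTK}, the
cube $\{0,1\}^w$ can be partitioned into $\binom{w}{\lfloor w/2\rfloor}$ chains in each of which
consecutive elements differ in exactly one coordinate. Recall also that
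$\binom{w}{\lfloor w/2\rfloor}\leq 2^w/\sqrt{w}$.

\begin{fact}\label{f-low}
Let $K\geq 1$ be an integer and let $T_1,\dots,T_m$ be pairwise disjoint subsets of $[n]$, each
of size $K^2$. Then there are a set $D\subseteq\{0,1\}^n$ with $\dens(D)\geq 1-m/K$ and an
injection $\varphi:D\to\{0,1\}^n$ such that, for every $x\in D$, the point $\varphi(x)$ is
obtained from $x$ by turning exactly one $1$ into a $0$ in each of $T_1,\dots,T_m$.
\end{fact}

\begin{proof}
Partition each $\{0,1\}^{T_a}$ into chains as above. Let $D$ consist of those $x$ for which no
$x|_{T_a}$ is the least element of its chain. Each $a$ excludes a set of density at most $1/K$.
The map $\varphi$ replaces every $x|_{T_a}$ by its predecessor in its chain.
\end{proof}

\subsection{Two classical results}

We use Ramsey's Theorem \cite{Ra}: for all positive integers $\ell,q,h$ there is $k$ such that
every $q$-coloring of the $\ell$-subsets of $[k]$ is constant on the $\ell$-subsets of some
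$h$-subset. We also use the following case of Hoeffding's inequality \cite{Ho}: the set
$\{x\in\{0,1\}^N:|x|\leq N/4\}$ has density at most $e^{-N/8}$.


\section{Mountains and the rank of a pattern}

\begin{defn}\label{d-mount}
Let $m\geq 1$. A \emph{mountain of height $m$} is a pattern of the form
\begin{equation}\label{e4}
M=(\pl)\,L_1\,(\pl)\cdots L_{m-1}\,(\pl)\,(\mi)\,R_1\,(\mi)\cdots R_{m-1}\,(\mi),
\end{equation}
where $L_1,\dots,L_{m-1},R_1,\dots,R_{m-1}$ are balanced, possibly empty, patterns. They are
called the \emph{side patterns} of this representation of $M$.

Let $\rk_0=\{\varnothing\}$. For $s\geq 1$ let $\rk_s$ consist of all finite concatenations,
including the empty one, of patterns $M$ and $\overline{M}$, where $M$ ranges over the mountains
having a representation with all side patterns in $\rk_{s-1}$. The \emph{rank} of a balanced
pattern $P$ is the least $s$ with $P\in\rk_s$.
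\end{defn}

Each class $\rk_s$ is closed under concatenation and under $P\mapsto\overline{P}$. The patterns
$\ip(d)$ and $\alt(d)$ have rank $1$. In general the rank is at most logarithmic in the order.

\begin{lem}\label{l-rank}
Every balanced pattern of order less than $2^s$ belongs to $\rk_s$.
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $s\geq 1$. Call a nonempty balanced
pattern an \textit{excursion} if all its partial sums, except the empty one and the full one, are
positive. Cutting at the zeros of the partial sums writes any balanced pattern as a concatenation
of excursions and of their negatives. So it suffices to show that every excursion $P$ of order
$d<2^s$ is a mountain with side patterns in $\rk_{s-1}$. We prove this by induction on $d$.

Write $P=(\pl)\,Q\,(\mi)$. The partial sums of $Q$ are nonnegative, so $Q$ is a concatenation of
excursions of total order $d-1$. If $Q$ is empty, then $P$ is a mountain of height $1$. Otherwise
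write $Q=L\,Q'\,R$, where $Q'$ is one of these excursions of largest order. Each of the others
has order at most $(d-1)/2<2^{s-1}$. Hence it lies in $\rk_{s-1}$, and therefore
$L,R\in\rk_{s-1}$. By the induction on $d$, the excursion $Q'$ is a mountain with side patterns
in $\rk_{s-1}$. The same is then true of $P=(\pl)\,L\,Q'\,R\,(\mi)$.
\end{proof}

Theorem \ref{t1} will follow from Lemma \ref{l-rank} and the next statement, which is proved in
\S 9.

\begin{thm}\label{t-rank}
Let $s\geq 0$ and $K\geq 1$ be integers, and let $P\in\rk_s$ have order $d$. Then
\begin{equation}\label{e5}
\delta\big(dK^{s+2},P\big)\leq \frac{2d}{K}.
\end{equation}
\end{thm}

For patterns of rank at most $s$, this gives $\delta(n,P)=o(1)$ in the polynomial range
$d=o\big(n^{1/(s+3)}\big)$.


\section{Outline of the argument}

Suppose that we wish to find a pattern built from smaller ones. The natural attempt is to find
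the outer part many times and to look for the inner part in an intersection of two sections of
the family. Such an intersection may have density about $\ee^2$ when the family has density
$\ee$. The density is then squared at every stage, and the bounds deteriorate quickly.

In \cite{DKT} the inductive hypothesis plays a different role. There one looks for subtrees of
height $k+1$, and the result for height $k$ is used to show that certain sets are negligible,
because they contain no subtree of height $k$. These sets are deleted, and a density theorem in
lower dimension is applied to what is left. This is done inside an algorithm whose number of
rounds is fixed in advance, with a Ramsey theorem serving to select a common direction. Our arguments
in the cube resemble this scheme. The proof of Theorem \ref{t-rank} has two steps.

\subsection*{Step 1}
Fix a pattern $Q$ and a set $W$ of coordinates. The points of a family which have no $Q$-partner
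in $W$ form a family with no $Q$-pair in $W$. By induction this family is negligible. Hence
almost every point can be modified, without leaving the family, by all the side patterns of a
mountain in prescribed sets of coordinates.

\subsection*{Step 2}
We divide the coordinates into $K$ slots. For each slot we delete the points that cannot be
modified in that slot, and we lower the remaining points in $m$ places of the slot. Two of the
$K$ resulting sets must meet. This produces the $2m$ displayed signs in (\ref{e4}), and Step 1
supplies the rest.
\medskip

The losses of density in these steps are added together, and nothing is squared. The number of
coordinates is multiplied by $K$ once for each unit of rank.

For Theorem \ref{t2} the density is too small for the exceptional sets to be negligible from the
start. We therefore run an algorithm. If the exceptional sets exhaust the family, we pass to the
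largest of them, and one type of difference disappears for good. The number of types is bounded,
so the algorithm stops after losing only a constant factor. Ramsey's Theorem then selects a
common type, and copies of it are assembled into the pattern.

For Theorem \ref{t3} we do not divide the coordinates in advance. A marked coordinate sweeps from
left to right, each dipole being taken at the first opportunity. The sweep is injective, so the
exceptional set has to be counted only once.


\section{Step 1: the exceptional set is negligible}

\begin{lem}\label{l-exc}
Let $W_1,\dots,W_r$ be pairwise disjoint subsets of $[n]$, let $Q_1,\dots,Q_r$ be balanced
patterns and let $\ca\subseteq\{0,1\}^n$. Then there is $\ca'\subseteq\ca$ with
\begin{equation}\label{e6}
\dens(\ca\setminus\ca')\leq\sum_{a=1}^r\delta(|W_a|,Q_a)
\end{equation}
and with the following property. For every $x\in\ca'$ there is $y\in\ca$ which agrees with $x$
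outside $W_1\cup\dots\cup W_r$ and satisfies $\pat(x|_{W_a},y|_{W_a})=Q_a$ for every $a\in[r]$.
\end{lem}

\subsection{Proof of Lemma \ref{l-exc}}

Set $\ca_r=\ca$, and for $a=r,r-1,\dots,1$ define
\[ \ca_{a-1}=\big\{x\in\ca_a: (x,y) \text{ is a $Q_a$-pair in $W_a$ for some } y\in\ca_a\big\}. \]
The family $\ca_a\setminus\ca_{a-1}$ contains no $Q_a$-pair in $W_a$, because the first member of
such a pair would belong to $\ca_{a-1}$. By Fact \ref{f-sec} its density is at most
$\delta(|W_a|,Q_a)$. Hence $\ca'=\ca_0$ satisfies (\ref{e6}).

Given $x=x_0\in\ca_0$, choose successively $x_a\in\ca_a$ for $a=1,\dots,r$ so that
$(x_{a-1},x_a)$ is a $Q_a$-pair in $W_a$. The sets $W_a$ are pairwise disjoint, so $y=x_r$ has the
required property. \qed

\subsection{Consequences}

\begin{cor}\label{c-cat}
For all balanced patterns $Q_1,\dots,Q_r$ and all integers $n_1,\dots,n_r\geq 0$ we have
\[ \delta(n_1+\dots+n_r,\,Q_1\cdots Q_r)\leq\sum_{a=1}^r\delta(n_a,Q_a). \]
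\end{cor}

\begin{proof}
Apply Lemma \ref{l-exc} with successive intervals of lengths $n_1,\dots,n_r$. If $\ca$ is
$Q_1\cdots Q_r$-free, then $\ca'$ must be empty.
\end{proof}


\section{Step 2: joining the two slopes of a mountain}

\begin{lem}\label{l-mount}
Let $M$ be a mountain of height $m$, written as in (\ref{e4}). Let $K\geq 1$ and
$g_1,\dots,g_{m-1}\geq 0$ be integers, and set $n=K(mK^2+g_1+\dots+g_{m-1})$. Then
\begin{equation}\label{e7}
\delta(n,M)\leq \frac{m+1}{K}+\sum_{a=1}^{m-1}\big(\delta(g_a,L_a)+\delta(g_a,R_a)\big).
\end{equation}
\end{lem}

\subsection{Proof of Lemma \ref{l-mount}}

Denote the last sum in (\ref{e7}) by $\eta$. Let $\ca\subseteq\{0,1\}^n$ with
$\dens(\ca)>(m+1)/K+\eta$. We have to find a pair in $\ca$ with pattern $M$.

Divide $[n]$ into $K$ successive intervals of equal length, called \textit{slots}. Divide the
$j$-th slot into successive intervals
\[ T^j_1,\ G^j_1,\ T^j_2,\ \dots,\ G^j_{m-1},\ T^j_m \]
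with $|T^j_a|=K^2$ and $|G^j_a|=g_a$. Put $G^j=G^j_1\cup\dots\cup G^j_{m-1}$.

Fix $j\in[K]$. We apply Lemma \ref{l-exc} to $\ca$ and the sets $G^j_1,\dots,G^j_{m-1}$ twice,
first with the patterns $\overline{L}_a$ and then with the patterns $R_a$. Intersecting the two
resulting families gives $\ca^j\subseteq\ca$ with $\dens(\ca\setminus\ca^j)\leq\eta$ such that
every $x\in\ca^j$ has the following two properties.
\begin{enumerate}
\item[($\mathrm{L}_j$)] There is $x'\in\ca$ which agrees with $x$ outside $G^j$ and satisfies
$\pat(x'|_{G^j_a},x|_{G^j_a})=L_a$ for all $a\in[m-1]$.
\item[($\mathrm{R}_j$)] There is $x''\in\ca$ which agrees with $x$ outside $G^j$ and satisfies
$\pat(x|_{G^j_a},x''|_{G^j_a})=R_a$ for all $a\in[m-1]$.
\end{enumerate}
Let $\varphi_j:D_j\to\{0,1\}^n$ be the injection provided by Fact \ref{f-low} for the sets
$T^j_1,\dots,T^j_m$, and let $\cz_j=\varphi_j(\ca^j\cap D_j)$. Then
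\[ \dens(\cz_j)=\dens(\ca^j\cap D_j)\geq\dens(\ca)-\eta-\frac{m}{K}>\frac1K. \]

It follows that $\cz_1,\dots,\cz_K$ are not pairwise disjoint. So there are $i<j$,
$x\in\ca^i\cap D_i$ and $y\in\ca^j\cap D_j$ with $\varphi_i(x)=\varphi_j(y)$. The vector $x-y$
then has one entry $1$ in each $T^i_a$, one entry $-1$ in each $T^j_a$, and no other nonzero
entry. Let $x'$ be given by ($\mathrm{L}_i$) for the point $x$, and let $y''$ be given by
($\mathrm{R}_j$) for the point $y$. In the decomposition
\[ x'-y''=(x'-x)+(x-y)+(y-y'') \]
the three terms have pairwise disjoint supports. The nonzero entries of $x'-y''$ in the $i$-th
slot therefore read $(\pl)\,L_1\,(\pl)\cdots L_{m-1}\,(\pl)$, and those in the $j$-th slot read
$(\mi)\,R_1\,(\mi)\cdots R_{m-1}\,(\mi)$. There are no others. Since $i<j$, we conclude that
$\pat(x',y'')=M$. \qed


\section{Performing the algorithm in a grid}

For $u,v\in[N]^k$ the \textit{type} of the pair $(u,v)$ is the vector
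$\sgn(v-u)\in\{-,0,+\}^k$. For $\cg\subseteq[N]^k$ let $\typ(\cg)$ be the set of types of pairs of
distinct elements of $\cg$. This set is closed under negation. The aim of this section is the
following grid version of Theorem \ref{t2}.

\begin{prop}\label{p-grid}
Let $\omega=(\omega_1,\dots,\omega_r)$ be a sequence of signs which is a concatenation of
$\ell\geq 1$ blocks, each containing both signs. Then there are integers $k$ and $C$, depending
only on $\omega$, with the following property. For every $N\geq 1$, every $\cf\subseteq[N]^k$
with $|\cf|>CN^{k-\ell}$ contains $u,v$ such that the nonzero entries of $\sgn(v-u)$, read from
left to right, form the sequence $\omega$.
\end{prop}

\subsection{The algorithm}

\begin{lem}\label{l-alg}
Let $k,r,N\geq 1$ and let $\cf\subseteq[N]^k$ be nonempty. Then there is $\cg\subseteq\cf$ with
$|\cg|\geq(r3^k)^{-3^k}|\cf|$ and with the following property. For all
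$\tau_1,\dots,\tau_r\in\typ(\cg)$ there are $u^0,\dots,u^r\in\cg$ such that
$\sgn(u^p-u^{p-1})=\tau_p$ for every $p\in[r]$.
\end{lem}

\begin{proof}
Start with $\cg=\cf$. One round of the algorithm is as follows. Set $\cg_0=\cg$. For
$i=0,\dots,r-1$ and $\tau\in\typ(\cg)$ define
\[ \ce_{i,\tau}=\{u\in\cg_i:\sgn(v-u)\neq\tau\text{ for all }v\in\cg_i\}
\quad\text{and}\quad
\cg_{i+1}=\cg_i\setminus\bigcup_{\tau\in\typ(\cg)}\ce_{i,\tau}. \]

If $\cg_r\neq\varnothing$, we stop. In this case $\cg$ has the stated property. Indeed, take any
$u^0\in\cg_r$. Having chosen $u^{p-1}\in\cg_{r-p+1}$, we have $u^{p-1}\notin\ce_{r-p,\tau_p}$,
and so there is $u^p\in\cg_{r-p}$ with $\sgn(u^p-u^{p-1})=\tau_p$.

If $\cg_r=\varnothing$, then $\cg$ is covered by the sets $\ce_{i,\tau}$, of which there are at
most $r3^k$. We replace $\cg$ by the largest of them and begin a new round. Since
$\tau\notin\typ(\ce_{i,\tau})$, this replacement strictly decreases $\typ(\cg)$. Hence there are
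at most $3^k$ replacements, and each retains at least a proportion $1/(r3^k)$ of the elements.
\end{proof}

\subsection{Proof of Proposition \ref{p-grid}}

Let $k$ be given by Ramsey's Theorem for $\ell$-subsets, $q=3^\ell$ colors and
$h=(r+1)\ell+r$. Set $C=(r3^k)^{3^k}$. Let $\cf\subseteq[N]^k$ with $|\cf|>CN^{k-\ell}$, and let
$\cg$ be given by Lemma \ref{l-alg}. Then $|\cg|>N^{k-\ell}$.

\subsubsection*{Selecting a common type}
For every $\ell$-subset $B$ of $[k]$, two distinct elements of $\cg$ agree outside $B$. So we may
fix $\tau_B\in\typ(\cg)$ which vanishes outside $B$. Color $B$ by the restriction of $\tau_B$ to
$B$, regarded as a nonzero element of $\{-,0,+\}^\ell$. There is $H\subseteq[k]$ of size $h$ all
of whose $\ell$-subsets receive the same color $\sigma$. Let
$\sigma'=(\sigma'_1,\dots,\sigma'_t)$ be the sequence of nonzero entries of $\sigma$, so that
$1\leq t\leq\ell$.

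For $p\in[r]$ let $c_p$ be the $p(\ell+1)$-th smallest element of $H$. There are $\ell$ elements
of $H$ before $c_1$, between any two consecutive $c_p$'s, and after $c_r$. Hence any $t$ of the
$c_p$'s can be completed to an $\ell$-subset of $H$ in which they occupy the places of the
nonzero entries of $\sigma$. As $\typ(\cg)$ is closed under negation, we obtain the following.
\begin{enumerate}
\item[($*$)] Let $1\leq p_1<\dots<p_t\leq r$ and let $\theta$ be a sign. Then $\typ(\cg)$
contains the vector whose entry at $c_{p_i}$ is $\theta\sigma'_i$ for every $i\in[t]$, and whose
other entries are zero.
\end{enumerate}

\subsubsection*{Assembling the pattern}
Fix $p\in[r]$. Choose $t$ of the $\ell$ blocks of $\omega$, including the block which contains
the position $p$. Suppose that this block is the $i_0$-th of the chosen ones. Put $p_{i_0}=p$,
and let $\theta$ be the sign with $\theta\sigma'_{i_0}=\omega_p$. Every block contains both
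signs, so for $i\neq i_0$ we may pick a position $p_i$ in the $i$-th chosen block with
$\omega_{p_i}=\theta\sigma'_i$. By ($*$) there is $\tau_p\in\typ(\cg)$ such that
\begin{enumerate}
\item[(a)] $\tau_p$ vanishes outside $\{c_1,\dots,c_r\}$,
\item[(b)] for every $p'\in[r]$ the entry of $\tau_p$ at $c_{p'}$ is $0$ or $\omega_{p'}$, and
\item[(c)] the entry of $\tau_p$ at $c_p$ is $\omega_p$.
\end{enumerate}
Let $u^0,\dots,u^r\in\cg$ be given by Lemma \ref{l-alg} for $\tau_1,\dots,\tau_r$. Along this
sequence the coordinates outside $\{c_1,\dots,c_r\}$ do not move, by (a). By (b) the coordinate
$c_p$ moves only in the direction $\omega_p$, and by (c) it moves at least once. Therefore
$u=u^0$ and $v=u^r$ are as required. \qed


\section{Sweeping the coordinates}

\begin{lem}\label{l-sweep}
If $\ca\subseteq\{0,1\}^n$ is $\alt(d)$-free, then
\[ \sum_{x\in\ca}|x|\leq d\,\big(2^n+|\ca|\big). \]
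\end{lem}

\begin{proof}
Let $\Omega=\{(x,t)\in\ca\times[n]:x_t=1\}$, so that $|\Omega|=\sum_{x\in\ca}|x|$. We define two
injective partial maps from $\Omega$ to itself.

For $z\in\{0,1\}^n$ let $\Lambda_z=\{t\in[n]:z_t=0\text{ and }z+e_t\in\ca\}$. Every element of
$\Omega$ can be written in a unique way as $(z+e_t,t)$ with $t\in\Lambda_z$. If $t$ is not the
largest element of $\Lambda_z$, put $S(z+e_t,t)=(z+e_{t'},t')$, where $t'$ is the next element of
$\Lambda_z$. The map $S$ is injective. It is undefined at no more than $2^n$ points of $\Omega$,
namely at most one for each $z$.

If $(x,t)\in\Omega$ and $x$ has a $1$ to the right of $t$, put $J(x,t)=(x,t')$, where $t'$ is
the position of the first such $1$. The map $J$ is injective, and it is undefined at no more than
$|\ca|$ points of $\Omega$.

The partial map $F=J\circ S$ is injective and strictly increases the second coordinate. So its
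maximal orbits partition $\Omega$ into paths. Each path ends at a point where $F$ is undefined.
Since $S$ is injective, there are at most $2^n+|\ca|$ such points.

It remains to show that every path has at most $d$ elements. Suppose instead that
$(x^0,t_0),\dots,(x^d,t_d)$ are consecutive elements of a path. For $0\leq a<d$ we have
$S(x^a,t_a)=(x^{a+1},t'_a)$ with $t_a<t'_a<t_{a+1}$, and $x^a-x^{a+1}=e_{t_a}-e_{t'_a}$. Hence
\[ x^0-x^d=\sum_{a=0}^{d-1}\big(e_{t_a}-e_{t'_a}\big)
\quad\text{with}\quad t_0<t'_0<t_1<t'_1<\dots<t_{d-1}<t'_{d-1}. \]
Thus $\pat(x^0,x^d)=\alt(d)$, which is a contradiction.
\end{proof}


\section{Proof of the main results}

\subsection{Proof of Theorem \ref{t-rank}}

We use induction on $s$. For $s=0$ the pattern is empty and there is nothing to prove. Let
$s\geq 1$. Both $dK^{s+2}$ and $2d/K$ are additive in $d$, and $\delta(n,\overline M)=\delta(n,M)$.
By Corollary \ref{c-cat} we may therefore assume that $P$ is a mountain of height $m$, written as
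in (\ref{e4}) with side patterns in $\rk_{s-1}$.

For $a\in[m-1]$ set $d_a=\ord(L_a)+\ord(R_a)$ and $g_a=d_aK^{s+1}$. Note that
$d_1+\dots+d_{m-1}=d-m$. The inductive hypothesis and Fact \ref{f-sec} give
\[ \delta(g_a,L_a)+\delta(g_a,R_a)\leq\frac{2\,\ord(L_a)}{K}+\frac{2\,\ord(R_a)}{K}=\frac{2d_a}{K}. \]
Since $s\geq 1$, the integer $n$ of Lemma \ref{l-mount} satisfies
$n=mK^3+(d-m)K^{s+2}\leq dK^{s+2}$. By that lemma and Fact \ref{f-sec},
\[ \delta\big(dK^{s+2},P\big)\leq\frac{m+1}{K}+\frac{2(d-m)}{K}\leq\frac{2d}{K}. \]
This completes the induction. \qed

\subsection{Proof of Theorem \ref{t1}}

Set $\lambda=3+\log d$ and note that $d^{1/\lambda}\leq 2$. If $n<d$, then
$8dn^{-1/\lambda}\geq 4d$, and the first inequality in (\ref{e1}) is trivial. Assume that
$n\geq d$. Let $s=\lfloor\log d\rfloor+1$, so that $P\in\rk_s$ by Lemma \ref{l-rank}. Let
$K=\lfloor(n/d)^{1/\lambda}\rfloor$. Then $K\geq 1$ and $K\geq\frac12(n/d)^{1/\lambda}$. Since
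$s+2\leq\lambda$, we also have $dK^{s+2}\leq n$. By Theorem \ref{t-rank} and Fact \ref{f-sec},
\[ \delta(n,P)\leq\frac{2d}{K}\leq 4d\Big(\frac dn\Big)^{1/\lambda}\leq 8d\,n^{-1/\lambda}. \]
For the second inequality in (\ref{e1}), observe that
$\lambda+(\log n)/\lambda\geq 2\sqrt{\log n}$. Hence
$n^{-1/\lambda}\leq 2^\lambda\,4^{-\sqrt{\log n}}=8d\,4^{-\sqrt{\log n}}$. \qed

\subsection{Proof of Theorem \ref{t2}}

Write $P$ as a concatenation of $r$ dipoles. Let $\omega_p=+$ if the $p$-th dipole is $\pl\mi$,
and $\omega_p=-$ otherwise. The sequence $\omega$ satisfies the hypothesis of Proposition
\ref{p-grid}; let $k$ and $C$ be the resulting constants. By Fact \ref{f-sec} it suffices to
bound $\delta(n,P)$ when $n=kN$ for an integer $N\geq 1$.

Divide $[n]$ into successive intervals $I_1,\dots,I_k$ of length $N$. For $u\in[N]^k$ let
$e(u)\in\{0,1\}^n$ have a $1$ in the $u_a$-th place of $I_a$ for each $a\in[k]$, and zeros
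elsewhere. Let $\ca\subseteq\{0,1\}^n$ be $P$-free. For $z\in\{0,1\}^n$ define
\[ \cf_z=\{u\in[N]^k: z+e(u)\in\ca\}, \]
where the sum is taken in $\mathbb{Z}^n$. If $u,v\in\cf_z$, then the pattern of
$\big(z+e(u),z+e(v)\big)$ on $I_a$ is $\pl\mi$, empty or $\mi\pl$, according as $v_a-u_a$ is
positive, zero or negative. As $\ca$ is $P$-free, Proposition \ref{p-grid} gives
$|\cf_z|\leq CN^{k-\ell}$ for every $z$. Counting the pairs $(z,u)$ with $u\in\cf_z$ in two ways,
we get
\[ \sum_{x\in\ca}\ \prod_{a=1}^k\big|\,x|_{I_a}\big|=\sum_{z\in\{0,1\}^n}|\cf_z|\leq 2^n\,CN^{k-\ell}. \]
By Hoeffding's inequality, the product on the left is at least $(N/4)^k$ for all $x$ outside a
set of density at most $ke^{-N/8}$. Therefore
\[ \dens(\ca)\leq 4^kC\,N^{-\ell}+ke^{-N/8}, \]
which proves the first assertion.

The upper bound in (\ref{e2}) follows by taking $P=(\pl\mi\mi\pl)^{\lfloor d/2\rfloor}$, with one
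more dipole appended to the last block when $d$ is odd. The lower bound is Proposition
\ref{pa}(i). \qed

\subsection{Proof of Theorem \ref{t3}}

Let $\ca\subseteq\{0,1\}^n$ be $\alt(d)$-free. If $x^c$ denotes the complement of $x$, then
$\pat(y^c,x^c)=\pat(x,y)$. So the family of complements of the members of $\ca$ is also
$\alt(d)$-free. Passing to it if necessary, we may assume that
$\sum_{x\in\ca}|x|\geq n|\ca|/2$. By Lemma \ref{l-sweep},
\[ \frac{n|\ca|}{2}\leq d\big(2^n+|\ca|\big)\leq 2d\cdot 2^n, \]
and so $\dens(\ca)\leq 4d/n$. The lower bound in (\ref{e3}) is Proposition \ref{pa}(iii). \qed


\section{Appendix: lower bounds}

\begin{prop}\label{pa}
Let $n,d\geq 1$ and let $P$ be a balanced pattern of order $d$.
\begin{enumerate}
\item[(i)] We have $\delta(n,P)\geq(2n)^{-d}$.
\item[(ii)] If the nonzero partial sums of $P$ change sign $k$ times, then
\[ \delta(n,P)\geq 2^{-(k+1)}\,n^{-(k+1)(k+4)/2}. \]
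\item[(iii)] If $d\leq n/2$, then $\delta\big(n,\alt(d)\big)\geq d/n$.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in\{0,1\}^n$ and $j\geq 1$ put $\mu_j(x)=\sum_{i=1}^n i^jx_i$.

(i) We may assume that $d\leq n/2$, since otherwise $\delta(n,P)=1$. Choose a prime $p$ with
$n<p\leq 2n$, and partition $\{0,1\}^n$ according to the residues of $\mu_1,\dots,\mu_d$ modulo
$p$. Suppose that $x$ and $y$ lie in the same class and $\pat(x,y)=P$. Then $x\setminus y$ and
$y\setminus x$ are disjoint $d$-subsets of $\mathbb{Z}/p\mathbb{Z}$ with the same first $d$ power
sums. Since $p>d$, Newton's identities show that they are the sets of roots of one polynomial,
which is impossible. So every class is $P$-free, and one of them has density at least $p^{-d}$.

(ii) Partition $\{0,1\}^n$ according to the values of $\mu_1,\dots,\mu_{k+1}$. There are at most
$\prod_{j=1}^{k+1}2n^{j+1}=2^{k+1}n^{(k+1)(k+4)/2}$ classes, so it suffices to show that each
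class is $P$-free. Suppose that $\pat(x,y)=P$ and set $H(t)=\sum_{i\leq t}(x_i-y_i)$. Then
$H(n)=0$, and the nonzero values of $H$ change sign $k$ times. Placing one root at a
half-integer for each change of sign, we find a real polynomial $g$ of degree $k$ with
$g(t)H(t)>0$ whenever $H(t)\neq 0$. Let $f$ be the polynomial of degree $k+1$ with $f(0)=0$ and
$f(t)-f(t+1)=g(t)$. Summation by parts gives
\[ \sum_{i=1}^n f(i)(x_i-y_i)=\sum_{t=1}^{n-1}g(t)H(t)>0. \]
Hence $\mu_j(x)\neq\mu_j(y)$ for some $j\in[k+1]$.

(iii) Suppose that $\pat(x,y)=\alt(d)$, the signs occurring at $i_1<j_1<\dots<i_d<j_d$. Then
$\mu_1(y)-\mu_1(x)=\sum_{a=1}^d(j_a-i_a)$, and this number lies between $d$ and $n-d$. So for
every set $I$ of $d$ consecutive residues modulo $n$, the family
$\{x:\mu_1(x)\bmod n\in I\}$ is $\alt(d)$-free. The average density of these $n$ families is
$d/n$.
\end{proof}


\end{document}
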